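\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\s}{\mathbf{s}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\opt}{\mathsf{OPT}}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]
\newtheorem{proposition}{Proposition}[section]

\title{A Simple Mechanism for Private Interdependent Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single item is sold to one of $n$ bidders, each of whom privately knows both a signal and a function that maps everyone's signals to her value. Eden, Goldner and Zheng proved that if these functions are submodular over signals (SOS), then an ex-post incentive compatible and individually rational mechanism approximates the optimal welfare within $O(\log^2 n)$. Later work lowered the factor to $5.55$ by random rounding and random tie-breaking, and then to $5$ by an eating process analyzed through LP duality.

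We give a short, elementary proof of the theorem, with factor $4$. The allocation rule is one explicit formula, and feasibility and welfare both follow from two properties of a single threshold. A variant of the formula achieves $2+\sqrt2\approx 3.414$.
\end{abstract}

\section{Introduction}

Imagine that a vineyard is up for auction. One bidder has tested the soil, another has studied the water rights, and a third knows the market for the wine. Each would revise her offer on learning what the others know, and only she knows by how much. This is the interdependent value model of Milgrom and Weber~\cite{MW}, in the version introduced by Eden, Goldner and Zheng~\cite{EGZ}: both the signal $s_i$ and the valuation function $v_i(s_1,\ldots,s_n)$ are private to bidder $i$.

Such a bidder can understate her signal to depress her rivals' values, while overstating her valuation function to keep her own value high. A natural defense is to compare her value only with her rivals' \emph{shadow values}, namely their values when her signal is replaced by $0$. But then different bidders are judged against different numbers, and the seller risks promising more than one item.

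\begin{example}[Everyone appears to win]\label{ex:sum}
Let $v_i(\s)=s_1+\cdots+s_n$ for all $i$, and let all signals be $1$. Every bidder has value $n$ and faces shadow values $n-1$. Each therefore appears to be the unique highest bidder.
\end{example}

The main theorem of~\cite{EGZ} is that, for valuations that are submodular over signals (SOS), this can be overcome at a loss of $O(\log^2 n)$ in welfare. We prove it from first principles, in a stronger form.

\medskip
\noindent\textbf{Main Result.} For private signals and private SOS valuations, there is an ex-post IC-IR mechanism whose expected welfare is at least a quarter of the optimum on every profile.
\medskip

Like the original mechanism, ours needs no prior, runs in polynomial time, and extends to multi-dimensional signals and to $d$-SOS valuations. It makes $n$ value queries per bidder, compared with $2n-1$ in~\cite{EGZ}.

\subsection{Road Map}
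Section~\ref{sec:prelims} gives the model and two standard facts. Section~\ref{sec:sos} defines the mechanism and proves the main result, with feasibility in Section~\ref{sec:feasible} and welfare in Section~\ref{sec:approx}. Section~\ref{sec:better}, which the main result does not need, improves the constant.

\subsection{Related Work}

\paragraph{Earlier proofs.}
The proof in~\cite{EGZ} obtains feasibility by coloring an auxiliary graph, and welfare by a doubling argument over value scales. Eden, Feldman, Goldner, Mauras and Mohan~\cite{EFGMM} achieve a factor of $5.55$. They round values to a random grid, break ties in a random order, and bound the expected number of apparent winners.

The closest work is the eating mechanism of Eden, Feldman, Mauras and Mohan~\cite{EFMM}, whose factor of $5$ is the best we know of in the literature (see also the recent account in~\cite{Feldman}). For each bidder it forms the vector $\uu$ of her own value and her rivals' shadow values, and in effect solves $\sum_j(\ln(u_j/\theta))^+=1$ for a threshold $\theta$, where $a^+=\max\{a,0\}$. Feasibility is proved by expressing the process as a linear program and applying duality. We keep their scheme of one threshold per bidder, computed from the same vector, but our threshold solves $\sum_j(u_j-\theta)^+=\theta$. The new observation is that this threshold is a maximum of nonnegative \emph{linear} functions of $\uu$. The consequence of SOS used in this line of work is a linear inequality, so it passes directly from the valuations to the threshold, and no linear program is needed. The same equation also gives the welfare bound.

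\paragraph{Borrowed ingredients.}
Shadow values and the payment rule come from~\cite{EGZ}, the latter following Myerson~\cite{Myerson}. Lemma~\ref{lem:sb}, known as the \emph{self-bounding} property, appears in~\cite{EGZ,LSZ,EFGMM}. Our threshold equation is the deterministic case of one familiar from prophet inequalities~\cite{SC}. Fixing a maximizer, as in Lemma~\ref{lem:threshold}(b), is the usual way to show that a maximum of additive functions is self-bounding~\cite{Vondrak}. We prove everything that we use.

\paragraph{Public valuations.}
Eden, Feldman, Fiat, Goldner and Karlin~\cite{EFFGK} introduced SOS. For public valuation functions they gave a $4$-approximation and a lower bound of $2$. The upper bound was improved to $3.315$ by Lu, Sun and Zhou~\cite{LSZ} and to $3$ by Feldman~\cite{Feldman}. These mechanisms assume that the seller knows the valuation functions.

\section{Preliminaries}\label{sec:prelims}

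There is one item and a set $[n]=\{1,\ldots,n\}$ of bidders. Bidder $i$ privately holds a signal $s_i\in[0,1]$ and a valuation $v_i:[0,1]^n\to\mathbb{R}_{\ge0}$ that is non-decreasing in every signal. We write $(0_i,\s_{-i})$ for the profile $\s$ with $s_i$ replaced by $0$.

A mechanism maps reports $(\vv,\s)$ to winning probabilities $x_i(\vv,\s)\ge0$ and payments $p_i(\vv,\s)$. It is \emph{feasible} if $\sum_i x_i\le1$ always. It is an \emph{$\alpha$-approximation} if $\sum_i x_i(\vv,\s)v_i(\s)\ge\opt/\alpha$ always, where $\opt=\max_i v_i(\s)$.

\begin{definition}[EPIC-IR]
A mechanism is ex-post incentive compatible and individually rational (EPIC-IR) if for all $\vv,\s,i$ and every alternative report $(v_i',s_i')$,
\[
x_i(\vv,\s)v_i(\s)-p_i(\vv,\s)\ \ge\ \max\bigl\{0,\ x_i(\vv',\s')v_i(\s)-p_i(\vv',\s')\bigr\},
\]
where $\vv'=(v_i',\vv_{-i})$ and $\s'=(s_i',\s_{-i})$.
\end{definition}

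\subsection{The Condition on Valuations}

Valuations, true and reported, belong to the following class.

\begin{definition}[Submodularity over signals~\cite{EFFGK}]
A valuation $v$ is SOS if for all $i$, all $a\le b$, and all $\s_{-i}\le\s'_{-i}$ coordinate-wise,
\begin{equation}\label{eq:sos}
v(b,\s'_{-i})-v(a,\s'_{-i})\ \le\ v(b,\s_{-i})-v(a,\s_{-i}).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:sb}
If $v$ is SOS, then $\sum_i\bigl(v(\s)-v(0_i,\s_{-i})\bigr)\le v(\s)$ for every $\s$.
\end{lemma}
\begin{proof}
Let $\s^i=(s_1,\ldots,s_i,0,\ldots,0)$. By~\eqref{eq:sos}, the $i$th term is at most $v(\s^i)-v(\s^{i-1})$. These bounds telescope to $v(\s)-v(\mathbf 0)\le v(\s)$.
\end{proof}

\subsection{Truthfulness}

We use the following sufficient condition, whose short proof is in Appendix~\ref{app:ic}.

\begin{proposition}[\cite{Myerson,EGZ}]\label{prop:ic}
Suppose that $x_i=f_i(v_i(\s))$ for each $i$, where $f_i:\mathbb{R}_{\ge0}\to[0,1]$ is non-decreasing and is determined by $\vv_{-i},\s_{-i}$. Then the mechanism is EPIC-IR with the payments
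\begin{equation}\label{eq:pay}
p_i=x_i\,v_i(\s)-\int_0^{v_i(\s)}f_i(z)\,dz.
\end{equation}
\end{proposition}

\section{$4$-approximation under Submodularity}\label{sec:sos}

\paragraph{High-level intuition.}
Choose a threshold $t$ so that the total excess of the values over $t$ equals $t$, and give each bidder the fraction of her value that lies above $t$. This uses at most one unit of probability and earns welfare $t\ge\opt/2$. For truthfulness, bidder $i$ must instead face a threshold $t_i\le t$ computed from shadow values. Lower thresholds only add welfare. By SOS, the discounts $t-t_i$ sum to at most $t$, so they cost at most one more unit of probability. It remains to halve all probabilities.

\paragraph{The mechanism.}
For $\uu\in\mathbb{R}_{\ge0}^n$, define
\[
T(\uu)=\max_{A\subseteq[n]}\ \frac{\sum_{j\in A}u_j}{|A|+1}.
\]
\begin{enumerate}
\item Collect the reports $(\vv,\s)$, and let $w_i=v_i(\s)$.
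\item For each $i$, let $t_i=T(\w^i)$, where $w^i_i=w_i$ and $w^i_j=v_j(0_i,\s_{-i})$ for $j\ne i$.
\item Give the item to bidder $i$ with probability
\[
x_i=\frac12\left(1-\frac{t_i}{w_i}\right)^{+}
\]
(with $x_i=0$ if $w_i=0$), and charge the payments~\eqref{eq:pay}.
\end{enumerate}

\begin{lemma}\label{lem:ic}
This mechanism is EPIC-IR.
\end{lemma}
\begin{proof}
The entries $w^i_j$ with $j\neq i$ do not depend on $i$'s report. For $w_i>0$ we have $t_i/w_i=T(\w^i/w_i)$. As $w_i$ grows, no entry of $\w^i/w_i$ increases, so $x_i$ does not decrease. Proposition~\ref{prop:ic} applies.
\end{proof}

\subsection{Feasibility}\label{sec:feasible}

Fix the reports, and let $t=T(w_1,\ldots,w_n)$.

\begin{lemma}\label{lem:threshold}
\textup{(a)} $\sum_i(w_i-t)^+=t$. \quad
\textup{(b)} $t_i\le t$ for all $i$, and $\sum_i(t-t_i)\le t$.
\end{lemma}
\begin{proof}
(a) The definition of $t$ says that $\sum_{j\in A}(w_j-t)\le t$ for every $A$, with equality for some $A$. The maximum of the left side over $A$ is $\sum_j(w_j-t)^+$.

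(b) Valuations are monotone, so $w^i_j\le w_j$ and hence $t_i\le t$. Let $A$ attain the maximum defining $t$. Using this same set to bound every $t_i$ from below, and then applying Lemma~\ref{lem:sb} to each $v_j$, we get
\[
\sum_i(t-t_i)\ \le\ \frac{\sum_{j\in A}\sum_i(w_j-w^i_j)}{|A|+1}\ \le\ \frac{\sum_{j\in A}w_j}{|A|+1}\ =\ t.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:feasible}
$\sum_i x_i\le1$.
\end{lemma}
\begin{proof}
If $t=0$, then every $w_i$ and every $x_i$ is $0$. Otherwise let $m_i=\max\{w_i,t\}$. Since $m_i\ge w_i$ and $m_i\ge t\ge t_i$,
\[
2x_i\ \le\ 1-\frac{t_i}{m_i}\ \le\ \frac{m_i-t_i}{t}\ =\ \frac{(w_i-t)^+}{t}+\frac{t-t_i}{t}.
\]
By Lemma~\ref{lem:threshold}, each of the last two terms sums over $i$ to at most $1$.
\end{proof}

\subsection{Approximation}\label{sec:approx}

\begin{theorem}\label{thm:main}
For private SOS valuations, the mechanism above is a feasible, EPIC-IR $4$-approximation.
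\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:ic} and~\ref{lem:feasible}, only the welfare bound remains. Taking $A$ to consist of one highest-valued bidder shows that $t\ge\opt/2$. By Lemma~\ref{lem:threshold},
\[
\sum_i x_iw_i\ =\ \frac12\sum_i(w_i-t_i)^+\ \ge\ \frac12\sum_i(w_i-t)^+\ =\ \frac t2\ \ge\ \frac{\opt}{4}.\qedhere
\]
\end{proof}

\paragraph{Remark on implementation.}
Bidder $j$ is asked only for her signal and the $n$ numbers $w^1_j,\ldots,w^n_j$. Among sets $A$ of a given size, the best consists of the largest entries, so $T$ is computed by sorting. For payments, let $B_k$ be the sum of the $k$ largest shadow values that $i$ faces. If her value is $z$, then
\[
t_i=\max_{0\le k<n}\ \max\left\{\frac{B_k}{k+1},\ \frac{z+B_k}{k+2}\right\}.
\]
So $f_i(z)$ has $O(n)$ pieces of the form $a-b/z$, and the integral in~\eqref{eq:pay} has a closed form that can be found in polynomial time.

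\paragraph{Extension to multi-dimensional signals.}
Let $0_i$ set all coordinates of $i$'s signal to their minimum, and assume~\eqref{eq:sos} for each coordinate. The termwise bound in Lemma~\ref{lem:sb} follows by raising $i$'s coordinates one at a time. Nothing else changes, so the factor is still $4$.

\paragraph{Extension to $d$-SOS.}
The $d$-SOS condition of~\cite{EFFGK} multiplies the right side of~\eqref{eq:sos} by $d$. The bound in Lemma~\ref{lem:sb} becomes $d\,v(\s)$, and hence $\sum_i(t-t_i)\le dt$. Replacing $\frac12$ by $\frac1{d+1}$ in the allocation rule gives a $2(d+1)$-approximation, in place of the $O(d\log^2n)$ of~\cite{EGZ}.

\section{$(2+\sqrt2)$-approximation under Submodularity}\label{sec:better}

Measuring a bidder's excess relative to her threshold, instead of her value, improves the constant. Let $c=\frac12+\sqrt2$, and redefine $T$, $t$ and $t_i$ with $|A|+c$ in place of $|A|+1$. Allocate with probabilities
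\[
x_i=\frac{y_i}{2c+1},\qquad\text{where } y_i=\left(\frac{w_i}{t_i}-1\right)^+
\]
(with $y_i=0$ if $w_i=0$), and charge~\eqref{eq:pay}. Taking $A=\{i\}$ gives $t_i\ge w_i/(1+c)$, so $y_i$ is well defined and $y_i\le c$.

\begin{theorem}
For private SOS valuations, this variant is a feasible, EPIC-IR $(2+\sqrt2)$-approximation.
\end{theorem}
\begin{proof}
The proofs of Lemmas~\ref{lem:ic} and~\ref{lem:threshold}(b) carry over. With $e_i=(w_i-t)^+$, the proof of Lemma~\ref{lem:threshold}(a) now gives $\sum_ie_i=ct$. If $\opt=0$, then all $x_i$ are $0$ and we are done. Otherwise $0<t\le\opt$.

For feasibility,
\[
ty_i\ =\ (w_i-t_i)^++(t-t_i)y_i\ \le\ e_i+(1+c)(t-t_i),
\]
and summing over $i$ gives $\sum_iy_i\le 2c+1$.

For welfare, use $y_i\ge e_i/t$ and $w_ie_i=te_i+e_i^2$, and keep only the square that belongs to a highest-valued bidder:
\[
\sum_iy_iw_i\ \ge\ ct+\frac{(\opt-t)^2}{t}\ =\ (1+c)t+\frac{\opt^2}{t}-2\,\opt\ \ge\ 2\bigl(\sqrt{1+c}-1\bigr)\opt,
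\]
by the AM--GM inequality. As $\sqrt{1+c}=1+1/\sqrt2$, the right side is $\sqrt2\,\opt$. Dividing by $2c+1=2+2\sqrt2$ gives $\opt/(2+\sqrt2)$.
\end{proof}

\section{Conclusion}

A threshold that is a maximum of nonnegative linear functions of the values inherits their self-bounding property. This gives a short proof of the theorem of Eden, Goldner and Zheng, with a constant factor. The lower bound of $2$ for public valuations~\cite{EFFGK} also holds for private ones, so a gap remains.

\medskip
\noindent\textbf{Open question.} Where in $[2,\,2+\sqrt2]$ is the best factor that an EPIC-IR mechanism can achieve for private SOS valuations?

\appendix
\section{Proof of Proposition~\ref{prop:ic}}\label{app:ic}

Fix truthful reports of the other bidders, and hence $f_i$. Let $w=v_i(\s)$. A report $(v_i',s_i')$ with $v_i'(s_i',\s_{-i})=b$ gives bidder $i$ utility
\[
U(b)=(w-b)f_i(b)+\int_0^b f_i(z)\,dz.
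\]
The truthful report has $b=w$ and gives $U(w)=\int_0^wf_i(z)\,dz\ge0$. Moreover,
\[
U(w)-U(b)=\int_b^w\bigl(f_i(z)-f_i(b)\bigr)\,dz\ \ge\ 0
\]
both for $b\le w$ and for $b>w$, because $f_i$ is non-decreasing. \qed

\end{document}
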